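\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}

\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Arc}{\mathcal{A}}
\newcommand{\fm}{\mathfrak{m}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the chain sequence bounds for the support of a measure on the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Christoffel--Darboux kernels at $z=1$ of a nontrivial probability measure $\mu$ on the unit circle obey a three-term recurrence, whose coefficients are a real sequence $\{c_n\}$ and a positive chain sequence $\{d_{n+1}\}$. Mart\'{\i}nez-Finkelshtein, Sri Ranga and Veronese used these coefficients to confine $\mu$, apart from a possible mass at $z=1$, to an explicit arc. Their argument locates the zeros of the kernels and then applies a theorem on the limit points of these zeros.

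We give a proof in which zeros play no part. Normalize the orthogonal polynomials at $z=1$ and take consecutive differences. In this basis the form $\int 2(1-z)^{-1}|f|^2\,d\mu$ is bidiagonal, with entries $1+ic_n$ and $-2\sqrt{d_{n+1}}$, and the bounds follow from the inequality $2xy\le x^2+y^2$. The same identity gives the criterion for an arbitrary gap in the support, the recurrence itself, and the bounds for the extreme zeros.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}

Let $\mu$ be a probability measure on the unit circle $\T$ that is nontrivial, meaning that its support is infinite, and write $\langle f,g\rangle=\int f\,\overline g\,d\mu$. Its monic orthogonal polynomials (OPUC) satisfy the Szeg\H{o} recurrence
\begin{equation}\label{szego}
\Phi_n(z)=z\Phi_{n-1}(z)-\overline{\alpha}_{n-1}\Phi_{n-1}^*(z),\qquad n\ge1,
\end{equation}
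where $\Phi_n^*(z)=z^n\overline{\Phi_n(1/\overline z)}$ and $|\alpha_n|<1$; see \cite[Section 1.5]{Simon}. The Verblunsky coefficients $\alpha_n$ determine $\mu$, and one would like to read the position of $\supp\mu$ from them. On the real line the corresponding question has a classical answer in terms of chain sequences \cite{Chihara,Wall}. This note concerns its counterpart on the circle.

Since $\Phi_n^*(1)=\overline{\Phi_n(1)}$, induction in \eqref{szego} shows that $\Phi_n(1)\neq0$. Put $\tau_n=\Phi_n(1)/\Phi_n^*(1)\in\T$ and, for $n\ge1$,
\begin{equation}\label{cd}
c_n=\frac{-\Im(\tau_{n-1}\alpha_{n-1})}{1-\Re(\tau_{n-1}\alpha_{n-1})},\quad
g_n=\frac{|1-\tau_{n-1}\alpha_{n-1}|^2}{2\,[1-\Re(\tau_{n-1}\alpha_{n-1})]},\quad
d_{n+1}=(1-g_n)g_{n+1}.
\end{equation}
Let $K_n(z)=\sum_{j=0}^n\overline{\Phi_j(1)}\,\Phi_j(z)/\|\Phi_j\|^2$ be the Christoffel--Darboux (CD) kernel at the point $1$, and let $R_n$ be its multiple with leading coefficient $\prod_{j=1}^n(1+ic_j)$. Costa, Felix and Sri Ranga \cite{CFR} showed that
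\begin{equation}\label{ttrr}
R_{n+1}(z)=\big[(1+ic_{n+1})z+(1-ic_{n+1})\big]R_n(z)-4d_{n+1}zR_{n-1}(z),\qquad n\ge1,
\end{equation}
with $R_0=1$ and $R_1(z)=(1+ic_1)z+(1-ic_1)$. We recover this fact in Section~\ref{sec:zeros}; until then only the formulas \eqref{cd} are used. Recurrences of this kind go back to Delsarte and Genin \cite{DG88}. As Derevyagin \cite{Der} points out, the numbers $\pm c_n$ and $g_n$ already occur in Wall's version of the Schur algorithm.

Mart\'{\i}nez-Finkelshtein, Sri Ranga and Veronese \cite{MRV} derived bounds for $\supp\mu$ from \eqref{ttrr} in two stages. They first transplant $R_n$ to $[-1,1]$ and locate its extreme zeros, using interlacing and the comparison test for chain sequences. They then pass from the zeros to the measure by a theorem of Cantero, Moral and Vel\'azquez \cite{CMV} on limit points of zeros of para-orthogonal polynomials. The second stage can also be carried out by constructing discrete measures on the zeros and applying Helly's selection theorem \cite{CCRV,BSRV}.

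The first stage can be put in matrix form. Such zeros are eigenvalues of a pencil built from a bidiagonal matrix with positive definite Hermitian part \cite{DG91}, and Castillo \cite{Castillo} expresses them through Rayleigh quotients. The work closest to ours is that of Ismail and Sri Ranga \cite{IR} and of Derevyagin \cite{Der}, who attach a pair of Hermitian tridiagonal matrices to $\{c_n\}$ and $\{d_{n+1}\}$. In \cite{IR} these matrices are used to locate zeros, and the measure is again reached as a limit of discrete measures. For related pencils on the real line, the numerical range is compared with the support in \cite{BDZ}.

The matrices below are, up to normalization, those of \cite{IR,Der}. Our contribution is to compute them directly as matrices of integrals against $\mu$, in an explicit basis. Their positivity is then a statement about $\mu$ itself, and both stages can be dropped.

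\begin{definition}
A finite or infinite sequence $\{e_{n+1}\}_{n\ge1}$ is a \emph{positive chain sequence} if $e_{n+1}=(1-\ell_n)\ell_{n+1}$, where $0\le\ell_1<1$ and $0<\ell_n<1$ for $n\ge2$. Following \cite{MRV}, we call $\{q_{n+1}\}$ a \emph{scaling sequence} for $\{d_{n+1}\}$ if $0<q_{n+1}\le1$ and $\{d_{n+1}/q_{n+1}\}$ is a positive chain sequence.
\end{definition}

We write $\Arc(\vartheta_1,\vartheta_2)=\{e^{i\theta}:\vartheta_1<\theta<\vartheta_2\}$, and $\Arc[\vartheta_1,\vartheta_2]$ for its closure. The function $\arccot$ maps $[-\infty,+\infty]$ onto $[0,\pi]$. Given a scaling sequence, define $u_{n+1}^{(\pm)}$ by
\begin{equation}\label{interval}
\big(u_{n+1}^{(-)},u_{n+1}^{(+)}\big)=\big\{u\in\R:\ (u-c_n)(u-c_{n+1})-q_{n+1}(1+u^2)<0\big\}.
\end{equation}
The polynomial in \eqref{interval} is convex, and it is negative at $c_n$ and $c_{n+1}$. So this set is indeed an open interval, and it contains both points. If $q_{n+1}<1$, its endpoints are the two roots. If $q_{n+1}=1$, then $u_{n+1}^{(\pm)}=\pm\infty$ exactly when $\pm(c_n+c_{n+1})\ge0$, in agreement with the convention of \cite{MRV}.

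The main result to be proved is the following.

\begin{theo}[{\cite[Theorem 1.1]{MRV}}]\label{thm:main}
Let $\mu$ be a nontrivial probability measure on $\T$, let $\{q_{n+1}\}_{n\ge1}$ be a scaling sequence for $\{d_{n+1}\}_{n\ge 1}$, and set
\[
\vartheta_1=2\arccot\Big(\sup_{n\ge1}u_{n+1}^{(+)}\Big),\qquad
\vartheta_2=2\arccot\Big(\inf_{n\ge1}u_{n+1}^{(-)}\Big).
\]
Then $\supp\big(\mu-\mu(\{1\})\delta_1\big)\subseteq\Arc[\vartheta_1,\vartheta_2]$, where $\delta_1$ is the unit mass at $z=1$.
\end{theo}

A companion result characterizes gaps in any position. For real $\vartheta$, let
\begin{equation}\label{taurot}
\tau_0^{(\vartheta)}=e^{i\vartheta},\qquad
\tau_n^{(\vartheta)}=e^{i\vartheta}\,\tau_{n-1}^{(\vartheta)}\,
\frac{1-\overline{\tau_{n-1}^{(\vartheta)}\alpha_{n-1}}}{1-\tau_{n-1}^{(\vartheta)}\alpha_{n-1}},\quad n\ge1,
\end{equation}
and define $c_n^{(\vartheta)}$ and $d_{n+1}^{(\vartheta)}$ by \eqref{cd} with $\tau_{n-1}^{(\vartheta)}$ in place of $\tau_{n-1}$.

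\begin{theo}[{\cite[Theorem 1.2]{MRV}}]\label{thm:gap}
Let $0<\vartheta_2-\vartheta_1\le2\pi$ and $t=\cot\big((2\pi+\vartheta_1-\vartheta_2)/2\big)$. Put
\[
\fm_0=0,\qquad
\fm_n=\frac{(1+t^2)\,d_{n+1}^{(\vartheta_2)}}{\big(c_n^{(\vartheta_2)}-t\big)\big(c_{n+1}^{(\vartheta_2)}-t\big)(1-\fm_{n-1})},\quad n\ge1.
\]
Then $\supp\mu\cap\Arc(\vartheta_1,\vartheta_2)=\emptyset$ if and only if $t<c_1^{(\vartheta_2)}$ and, for all $n\ge1$, the number $\fm_n$ is defined and lies in $(0,1)$.
\end{theo}

\begin{remark}
In \cite{MRV} the same numbers $\fm_n$ are written in the variable $x=t/\sqrt{1+t^2}$.
\end{remark}

Section~\ref{sec:basis} establishes the identity on which everything rests, and Section~\ref{sec:support} deduces the two theorems. The proof of Theorem~\ref{thm:main} consists of Lemma~\ref{lem:key} and the first proof in Section~\ref{sec:support}. Its only outside ingredients are \eqref{szego} at $z=1$ and the Weierstrass approximation theorem. The remaining sections are complements: Section~\ref{sec:zeros} treats the recurrence and the extreme zeros, and Section~\ref{sec:example} gives an example.

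%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Differences of OPUC and positive chain sequences}\label{sec:basis}

Set $p_n=\Phi_n/\Phi_n(1)$ and $h_n=\|p_n\|^2$ for $n\ge0$, and
\[
s_n=h_{n-1}+h_n,\qquad \psi_n=\frac{p_{n-1}-p_n}{\sqrt{s_n}},\qquad n\ge1.
\]
Then $\|\psi_n\|=1$, $\deg\psi_n=n$ and $\psi_n(1)=0$. Hence the $\psi_n$ form a basis of the space $\mathcal P_0$ of polynomials vanishing at $1$. On the real line, such differences are familiar from Christoffel's formula for kernel polynomials \cite[Chapter I]{Chihara}.

Let $\omega(z)=2/(1-z)$, so that
\begin{equation}\label{omega}
\omega(e^{i\theta})=1+i\cot(\theta/2),\qquad 0<\theta<2\pi .
\end{equation}
If $f,g\in\mathcal P_0$, then $\omega f$ and $\omega g$ are polynomials, and
\begin{equation}\label{sym}
\langle\omega f,g\rangle+\langle f,\omega g\rangle=2\langle f,g\rangle .
\end{equation}
Indeed, $\omega+\overline\omega=2$ on $\T\setminus\{1\}$, and all three integrands vanish at $z=1$. In particular, a mass at $z=1$ needs no separate treatment.

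\begin{lemma}\label{lem:key}
For $m,n\ge1$,
\begin{equation}\label{key}
\langle\omega\psi_m,\psi_n\rangle=
\begin{cases}
1+ic_n,& m=n,\\
-2\sqrt{d_{n+1}},& m=n+1,\\
0,&\text{otherwise.}
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{szego} at $z=1$ and by \eqref{cd},
\begin{equation}\label{ratio}
\frac{2\,\Phi_{n-1}(1)}{\Phi_n(1)}=\frac{2}{1-\overline{\tau_{n-1}\alpha_{n-1}}}=\frac{1+ic_n}{g_n}.
\end{equation}
The polynomial $\omega\psi_m$ has degree $m-1$, so it is orthogonal to $\psi_n$ when $m<n$. For $m=n$, a comparison of leading coefficients gives
\[
\omega\psi_n=\frac{2\,\Phi_{n-1}(1)}{\Phi_n(1)}\,\frac{p_{n-1}}{\sqrt{s_n}}+\text{lower terms},
\qquad\text{whence}\qquad
\langle\omega\psi_n,\psi_n\rangle=(1+ic_n)\,\frac{h_{n-1}}{g_ns_n}.
\]
By \eqref{sym}, the real part of this number is $\|\psi_n\|^2=1$. This settles the case $m=n$ and shows that $g_n=h_{n-1}/s_n$. Therefore $1-g_n=h_n/s_n$ and $d_{n+1}=h_n^2/(s_ns_{n+1})$.

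Finally, for $m>n$, \eqref{sym} and the first case give $\langle\omega\psi_m,\psi_n\rangle=2\langle\psi_m,\psi_n\rangle$. Since the $p_j$ are orthogonal, this is $-2h_n/\sqrt{s_ns_{n+1}}=-2\sqrt{d_{n+1}}$ if $m=n+1$, and $0$ if $m>n+1$.
\end{proof}

For $t\in\R$ and $f\in\mathcal P_0$, put $Q_t(f)=\Re\big[(t+i)\langle\omega f,f\rangle\big]$. We can evaluate this number by \eqref{omega} or by \eqref{key}. For $f=\sum_{n=1}^Nx_n\psi_n$ we obtain
\begin{equation}\label{form}
\begin{aligned}
Q_t(f)&=\int_{\T\setminus\{1\}}\big(t-\cot(\theta/2)\big)\,|f(e^{i\theta})|^2\,d\mu(e^{i\theta})\\
&=\sum_{n=1}^N(t-c_n)|x_n|^2-2\Re\Big[(t+i)\sum_{n=1}^{N-1}\sqrt{d_{n+1}}\;x_{n+1}\overline{x_n}\Big].
\end{aligned}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounds for the support of the measure}\label{sec:support}

Both steps of the next proof are classical devices. The first is Wall's way of showing that a tridiagonal form governed by a chain sequence is positive \cite{Wall}. The second is the usual passage from positive Toeplitz forms to positive measures.

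\begin{proof}[Proof of Theorem \ref{thm:main}]
We must show that $\Arc(0,\vartheta_1)$ and $\Arc(\vartheta_2,2\pi)$ have $\mu$-measure zero. For the first arc take $t=\sup_n u_{n+1}^{(+)}$ and $\varepsilon=1$. For the second take $t=\inf_n u_{n+1}^{(-)}$ and $\varepsilon=-1$. If $t$ is infinite, the arc is empty, so assume that $t$ is finite.

\emph{Step 1: $\varepsilon Q_t\ge0$ on $\mathcal P_0$.} The point $t$ lies to the right (if $\varepsilon=1$) or to the left (if $\varepsilon=-1$) of every interval \eqref{interval}. Hence
\[
a_n:=\varepsilon(t-c_n)>0\qquad\text{and}\qquad a_na_{n+1}\ge q_{n+1}(1+t^2).
\]
Write $d_{n+1}/q_{n+1}=(1-\ell_n)\ell_{n+1}$. Then $|t+i|^2d_{n+1}\le(1-\ell_n)a_n\cdot\ell_{n+1}a_{n+1}$, and therefore
\[
2\,|t+i|\sqrt{d_{n+1}}\,|x_nx_{n+1}|\le(1-\ell_n)a_n|x_n|^2+\ell_{n+1}a_{n+1}|x_{n+1}|^2 .
\]
Summing over $1\le n\le N-1$ and using \eqref{form}, we get
\begin{equation}\label{pos}
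\varepsilon Q_t(f)\ge\ell_1a_1|x_1|^2+(1-\ell_N)a_N|x_N|^2\ge0 .
\end{equation}

\emph{Step 2: the arc carries no mass.} The function
\[
\rho(e^{i\theta})=\varepsilon\big(t-\cot(\theta/2)\big)\,|1-e^{i\theta}|^2,\qquad \rho(1)=0,
\]
is continuous on $\T$, and it is negative exactly on the arc in question. Taking $f=(1-z)p$ in Step 1, we find that $\int\rho\,|p|^2d\mu\ge0$ for every polynomial $p$. Since $|z^{-k}p|=|p|$ on $\T$, the inequality holds for trigonometric polynomials, and so, by the Weierstrass theorem, for every continuous $p$. The choice $p=\sqrt{\max(-\rho,0)}$ gives $\int_{\{\rho<0\}}\rho^2\,d\mu\le0$. Thus $\mu(\{\rho<0\})=0$.
\end{proof}

Since \eqref{form} is an equality, it also yields necessary conditions.

\begin{proof}[Proof of Theorem \ref{thm:gap}]
If $\vartheta_2-\vartheta_1=2\pi$, then $t=+\infty$ and both conditions fail. So let $t$ be finite.

Rotate $\mu$ by the map $z\mapsto e^{-i\vartheta_2}z$. The new OPUC are $e^{-in\vartheta_2}\Phi_n(e^{i\vartheta_2}z)$, so the new Verblunsky coefficients are $\tilde\alpha_n=e^{i(n+1)\vartheta_2}\alpha_n$. By \eqref{ratio}, the corresponding numbers $\tilde\tau_n$ satisfy
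\[
\tilde\tau_0=1,\qquad
\tilde\tau_n=\tilde\tau_{n-1}\,\frac{1-\overline{\tilde\tau_{n-1}\tilde\alpha_{n-1}}}{1-\tilde\tau_{n-1}\tilde\alpha_{n-1}} .
\]
Comparison with \eqref{taurot} gives $\tau_n^{(\vartheta_2)}=e^{i(n+1)\vartheta_2}\tilde\tau_n$, that is, $\tau_n^{(\vartheta_2)}\alpha_n=\tilde\tau_n\tilde\alpha_n$. We may therefore assume that $\vartheta_2=2\pi$ and drop the superscripts. The arc is then $\{e^{i\theta}:0<\theta<2\pi,\ \cot(\theta/2)<t\}$.

If this arc misses $\supp\mu$, then $-Q_t$ is positive definite on $\mathcal P_0$. This follows from the integral in \eqref{form}, because $\supp\mu$ is infinite. The converse is Step 2 above, with $\varepsilon=-1$. By Sylvester's criterion, the arc is thus a gap if and only if all leading principal minors $D_n$ of the tridiagonal matrix of $-Q_t$ are positive. By \eqref{form},
\[
D_0=1,\qquad D_1=c_1-t,\qquad D_{n+1}=(c_{n+1}-t)D_n-(1+t^2)d_{n+1}D_{n-1}.
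\]
Induction shows that $D_{n+1}=(1-\fm_n)(c_{n+1}-t)D_n$ as long as $\fm_n$ is defined.

Suppose that all $D_n$ are positive. The recurrence for $D_n$ then forces $c_n>t$ for all $n$, and we obtain successively that $\fm_n$ is defined, positive and less than $1$. Conversely, suppose that $c_1>t$ and that all $\fm_n$, $n\geq1$, lie in $(0,1)$. The definition of $\fm_n$ gives successively $c_{n+1}>t$, and hence $D_{n+1}>0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{CD kernels and their extreme zeros}\label{sec:zeros}

We now check that the numbers \eqref{cd} are the coefficients of \eqref{ttrr}, so that not even this result of \cite{CFR} has to be assumed.

\begin{proof}[Proof of \eqref{ttrr}]
Put $L_0=0$ and $L_n=\sqrt{s_n}\,K_{n-1}$ for $n\ge1$. Since $K_n=\sum_{j=0}^np_j/h_j$, we have $\langle L_n,\psi_m\rangle=\delta_{nm}$. Thus every polynomial $F$ equals $\sum_{n\ge1}\langle F,\psi_n\rangle L_n$. By \eqref{key} and \eqref{sym},
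\[
\omega\psi_n=(1+ic_n)L_n-2\sqrt{d_n}\,L_{n-1},\qquad
\psi_n=L_n-\sqrt{d_{n+1}}\,L_{n+1}-\sqrt{d_n}\,L_{n-1},
\]
where the terms with $L_0$ are omitted. Substitution into $2\psi_n=(1-z)\,\omega\psi_n$ gives
\[
2\sqrt{d_{n+1}}\,L_{n+1}=\big[(1+ic_n)z+(1-ic_n)\big]L_n-2\sqrt{d_n}\,zL_{n-1}.
\]
Here $L_1$ is a positive constant. So the polynomials $2^n\sqrt{d_2\cdots d_{n+1}}\,L_{n+1}/L_1$ satisfy \eqref{ttrr} and its initial conditions. They are multiples of $K_n$ with leading coefficient $\prod_{j=1}^n(1+ic_j)$, and hence equal $R_n$.
\end{proof}

The bounds for the zeros, which come first in \cite{MRV}, are a second consequence of \eqref{pos}.

\begin{theo}[{\cite[Theorem 4.3]{MRV}}]\label{thm:zeros}
Let $N\ge2$, and let $\{q_{n+1}\}_{n=1}^{N-1}$ be a scaling sequence for $\{d_{n+1}\}_{n=1}^{N-1}$. Then every zero of $R_N$ has the form $e^{i\theta}$, where $0<\theta<2\pi$ and
\[
\min_{2\le n\le N}u_n^{(-)}<\cot(\theta/2)<\max_{2\le n\le N}u_n^{(+)} .
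\]
\end{theo}

\begin{proof}
Let $K_N(\zeta)=0$. Then $\zeta\ne1$, because $K_N(1)>0$. The polynomial $f=(1-z)K_N/(z-\zeta)$ belongs to $\mathcal P_0$ and has degree $N$, so $f=\sum_{n=1}^Nx_n\psi_n$ with $x_N\ne0$. Moreover, $(\omega-\omega(\zeta))f=2K_N/(1-\zeta)$ is a multiple of $L_{N+1}$, and so is orthogonal to $f$. Hence
\[
\langle\omega f,f\rangle=\omega(\zeta)\,\|f\|^2 .
\]
By \eqref{sym}, $\Re\omega(\zeta)=1$, which means that $\zeta=e^{i\theta}\in\T$. Consequently $Q_t(f)=(t-\cot(\theta/2))\|f\|^2$ for every real $t$.

Now let $t$ be the maximum in the statement and $\varepsilon=1$, or let $t$ be the minimum and $\varepsilon=-1$. We may assume that $t$ is finite. The derivation of \eqref{pos} uses only $q_2,\dots,q_N$, and since $x_N\neq0$ it gives $\varepsilon Q_t(f)>0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An example}\label{sec:example}

Suppose that $c_n=c$ and $d_{n+1}=d<1/4$ for all $n\ge1$. Constant coefficients arise from rotated Geronimus measures, for which the bounds are shown to be sharp in \cite[Example 1]{MRV} by comparison with the known support. Formula \eqref{form} shows this without any knowledge of the measure.

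The constant $q_{n+1}=4d$ is a scaling sequence (take $\ell_n=1/2$), and the interval \eqref{interval} consists of those $t$ for which $|t-c|<2\sqrt{d(1+t^2)}$. Fix such a $t$, and take $x_n=\lambda^n$ with $\lambda=\pm|t+i|/(t+i)$. Then
\[
Q_t(f)=N(t-c)\mp2(N-1)\sqrt{d(1+t^2)} ,
\]
and for large $N$ these two values have opposite signs. By the integral in \eqref{form}, $\mu$ charges both $\Arc(0,2\arccot t)$ and $\Arc(2\arccot t,2\pi)$. Letting $t$ tend to either end of the interval and using Theorem~\ref{thm:main}, we conclude that $e^{i\vartheta_1}$ and $e^{i\vartheta_2}$ belong to $\supp\mu$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{BDZ} B. Beckermann, M. Derevyagin and A. Zhedanov, The linear pencil approach to rational interpolation, arXiv:0908.3381.

\bibitem{BSRV} C.F. Bracciali, J.S. Silva, A. Sri Ranga and D.O. Veronese, Orthogonal polynomials on the unit circle: Verblunsky coefficients with some restrictions imposed on a pair of related real sequences, arXiv:1608.08079.

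\bibitem{CMV} M.J. Cantero, L. Moral and L. Vel\'azquez, Measures on the unit circle and unitary truncations of unitary operators, {\em J. Approx. Theory}, {\bf 139} (2006), 430--468.

\bibitem{Castillo} K. Castillo, On monotonicity of zeros of paraorthogonal polynomials on the unit circle, arXiv:1706.05709.

\bibitem{CCRV} K. Castillo, M.S. Costa, A. Sri Ranga and D.O. Veronese, A Favard type theorem for orthogonal polynomials on the unit circle from a three term recurrence formula, {\em J. Approx. Theory}, {\bf 184} (2014), 146--162.

\bibitem{Chihara} T.S. Chihara, {\em An Introduction to Orthogonal Polynomials}, Gordon and Breach, New York, 1978.

\bibitem{CFR} M.S. Costa, H.M. Felix and A. Sri Ranga, Orthogonal polynomials on the unit circle and chain sequences, {\em J. Approx. Theory}, {\bf 173} (2013), 14--32.

\bibitem{DG88} P. Delsarte and Y. Genin, The tridiagonal approach to Szeg\H{o}'s orthogonal polynomials, Toeplitz linear systems, and related interpolation problems, {\em SIAM J. Math. Anal.}, {\bf 19} (1988), 718--735.

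\bibitem{DG91} P. Delsarte and Y. Genin, Tridiagonal approach to the algebraic environment of Toeplitz matrices, Parts I and II, {\em SIAM J. Matrix Anal. Appl.}, {\bf 12} (1991), 220--238 and 432--448.

\bibitem{Der} M. Derevyagin, A note on Wall's modification of the Schur algorithm and linear pencils of Jacobi matrices, arXiv:1609.06733.

\bibitem{IR} M.E.H. Ismail and A. Sri Ranga, $R_{II}$ type recurrence, generalized eigenvalue problem and orthogonal polynomials on the unit circle, {\em Linear Algebra Appl.}, {\bf 562} (2019), 63--90.

\bibitem{MRV} A. Mart\'{\i}nez-Finkelshtein, A. Sri Ranga and D.O. Veronese, Extreme zeros in a sequence of para-orthogonal polynomials and bounds for the support of the measure, arXiv:1505.07788.

\bibitem{Simon} B. Simon, {\em Orthogonal Polynomials on the Unit Circle. Part 1. Classical Theory}, Amer. Math. Soc. Colloq. Publ., vol. 54, Amer. Math. Soc., Providence, RI, 2005.

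\bibitem{Wall} H.S. Wall, {\em Analytic Theory of Continued Fractions}, D. Van Nostrand, New York, 1948.

\end{thebibliography}
\end{document}
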